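\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\pdnu}{\partial_{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LB}{\Delta_{\Gamma}}
\newcommand{\surf}{\nabla_{\Gamma}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\EE}{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On a coupled bulk-surface Allen--Cahn system with a nonlinear transmission condition and the optimal rate of its Robin approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Allen--Cahn equations in a three-dimensional domain and on its boundary, linked by the condition $u|_\Gamma=h(\phi)$. Colli, Fukao and Lam solved this system for affine $h$ and potentials of polynomial growth, and showed that its Robin approximation with parameter $K$ converges with order $K^{1/2}$. They left existence for nonlinear $h$ open. We prove strong well-posedness for every $h$ with bounded first and second derivatives, monotone or not, and show that the error has exact order $K$. No growth condition is imposed on the potentials. For obstacle potentials, and for a pair of logarithmic potentials, the same holds under a condition on the range of $h$ which is also necessary. For arbitrary maximal monotone graphs and nondegenerate $h$ we characterize solvability and prove the rate $o(K^{1/2})$. In that generality the exponent $1/2$ cannot be raised.
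\end{abstract}

\section{Introduction}

In phase field models with dynamic boundary conditions, the wall carries its own order parameter, which is usually identified with the trace of the bulk variable. Colli, Fukao and Lam \cite{CFL} proposed to link the two variables through a function $h:\R\to\R$ instead. For a bounded domain $\Omega\subset\R^3$ with boundary $\Gamma$ and outer unit normal $\nu$, and for $T>0$, their system is
\begin{subequations}\label{P}
\begin{alignat}{2}
\pd_t u-\Delta u+\beta(u)+\pi(u)&\ni f &\quad&\text{in } Q:=\Omega\times(0,T),\\
\pd_t\phi-\LB\phi+\beta_\Gamma(\phi)+\pi_\Gamma(\phi)+h'(\phi)\pdnu u&\ni f_\Gamma&&\text{on }\Sigma:=\Gamma\times(0,T),\\
K\pdnu u+u&=h(\phi)&&\text{on }\Sigma,\\
u(0)=u_0,\quad \phi(0)&=\phi_0 .&&
\end{alignat}
\end{subequations}
Here $\beta,\beta_\Gamma$ are maximal monotone graphs and $\pi,\pi_\Gamma$ are Lipschitz functions. We speak of the \emph{limit problem} if $K=0$ and of the \emph{Robin problem} if $K>0$.

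In \cite{CFL} the Robin problem is solved for $h\in C^2(\R)$ with $h',h''$ bounded. The limit problem is solved for affine $h$ and graphs of polynomial growth, with an error estimate of order $K^{1/2}$ \cite[Theorems 3.6 and 3.7]{CFL}. For nonlinear $h$, the existence of a weak solution is posed there as an open problem.

For $h(s)=s$, singular graphs had been treated by Calatroni and Colli \cite{CC}, provided that $\beta_\Gamma$ dominates $\beta$. Lam and Wu \cite{LW} later proved convergence to equilibrium for the Robin problem. Knopf and Lam \cite{KL} studied a Cahn--Hilliard analogue, again with affine $h$ in the limit $K\to0$. The works \cite{CFL2,KS,LvW} on singular potentials also use linear relations. Hoang, Tham and Tang \cite{HTT} obtained a nonlinear, monotone transmission condition as the fast reaction limit of a mass action system, with order $1/2$ when the limiting relation is linear. We know of no result on the limit problem \eqref{P} with nonlinear $h$.

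We solve the limit problem for the whole class of relations $h$ admitted in the Robin problem. If $\beta$ is defined on all of $\R$, no further structural assumption is needed, and
\[
\norm{u_K-u}_{\mathbb X_\Omega}+\norm{\phi_K-\phi}_{\mathbb X_\Gamma}+K^{1/2}\norm{\pdnu u_K-\pdnu u}_{L^2(\Sigma)}\le CK .
\]
Here $\mathbb X_\Omega:=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, and $\mathbb X_\Gamma$ is its analogue on $\Gamma$. The order $K$ is exact unless the error vanishes identically. For singular graphs we determine, under a nondegeneracy condition on $h$, when the limit problem is solvable. Examples show that neither existence nor the linear rate holds for all $(h,\beta,\beta_\Gamma)$.

The proofs rest on three observations.
\begin{itemize}[leftmargin=*]
\item Up to a remainder controlled by the energy, the flux $\pdnu u$ is a monotone function of $h(\phi)$. To see this we combine the identity of Rellich \cite{R} with the completion of squares familiar from the theory of phase transitions \cite{M}.
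\item The resulting surface equation is not monotone when $h$ oscillates. However, the maximum of $\phi$ can only cross a family of intervals on which $|h|$ increases if their lengths are square summable. Since $h''$ is bounded, this bounds $h(\phi)$.
\item A Robin condition acts like a Dirichlet condition on a boundary displaced by the distance $K$. This is the classical idea of an extrapolation length. Comparing $u_K$ with a displaced copy of $u$ gives the linear rate without differentiating $\beta$. For linear elliptic equations this order is well known from the boundary penalty method, see \cite{BE}.
\end{itemize}
We also borrow from Miranville and Zelik \cite{MZ}. For a Cahn--Hilliard equation with the usual trace condition, they introduced variational solutions whose flux may differ from the normal derivative. They also observed that this phenomenon depends on whether the potential is finite at the ends of its domain.

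Section \ref{sec:main} contains the statements. Continuous dependence is proved in Section \ref{sec:cd}, existence in Section \ref{sec:ex}, and the error estimates in Section \ref{sec:rate}. The counterexamples are in Section \ref{sec:sharp}.

\section{Main results}\label{sec:main}

We write $\norm{\cdot}_\Omega$ and $\norm{\cdot}_\Gamma$ for the $L^2$ norms. We denote by $D(\beta)$ the effective domain of $\beta$, by $\beta^\circ(r)$ the element of $\beta(r)$ of least modulus, and we set
\[
I:=\overline{D(\beta)},\qquad I_\Gamma:=\overline{D(\beta_\Gamma)}.
\]
Our basic assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item $\Omega\subset\R^3$ is a bounded smooth domain.
\item $h\in C^1(\R)$, and $h'$ is bounded and Lipschitz continuous with constant $L$.
\item $\beta=\pd\hat\beta$ and $\beta_\Gamma=\pd\hat\beta_\Gamma$, where $\hat\beta,\hat\beta_\Gamma:\R\to[0,\infty]$ are convex, lower semicontinuous and zero at $0$, and $I\ne\{0\}$. The functions $\pi,\pi_\Gamma$ are Lipschitz continuous.
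\item $f\in L^2(Q)$ and $f_\Gamma\in L^q(0,T;L^2(\Gamma))$ for some $q\in(2,4]$. Moreover $u_0\in H^1(\Omega)$, $\phi_0\in H^1(\Gamma)\cap L^\infty(\Gamma)$ and
\[
u_0|_\Gamma=h(\phi_0),\qquad \hat\beta(u_0)\in L^1(\Omega),\qquad \hat\beta_\Gamma(\phi_0),\ \hat\beta(h(\phi_0))\in L^1(\Gamma).
\]
The set $\{\phi_0\in D(\beta_\Gamma)\}$ has positive measure in each component of $\Gamma$.
\end{enumerate}
Data satisfying (A4) are called \emph{admissible}. We tacitly assume that such data exist.

\begin{defn}
Let $K\ge0$. A \emph{variational solution} of \eqref{P} is a quadruple $(u,\phi,\lambda,\xi_\Gamma)$ with $u(0)=u_0$, $\phi(0)=\phi_0$ and
\begin{equation}\label{class}
\begin{gathered}
u\in H^1(0,T;L^2(\Omega))\cap L^\infty(0,T;H^1(\Omega)),\qquad \hat\beta(u)\in L^1(Q),\\
\phi\in H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2(\Gamma)),\qquad \lambda,\xi_\Gamma\in L^2(\Sigma),
\end{gathered}
\end{equation}
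such that a.e.\ on $\Sigma$
\begin{equation}\label{surf}
\pd_t\phi-\LB\phi+\xi_\Gamma+\pi_\Gamma(\phi)+h'(\phi)\lambda=f_\Gamma,\qquad \xi_\Gamma\in\beta_\Gamma(\phi),\qquad K\lambda+u=h(\phi),
\end{equation}
and such that, for a.e.\ $t$ and all $v\in H^1(\Omega)$,
\begin{equation}\label{VI}
\int_\Omega(\pd_tu+\pi(u)-f)(u-v)+\nabla u\cdot\nabla(u-v)+\hat\beta(u)-\hat\beta(v)\le\int_\Gamma\lambda(u-v).
\end{equation}
It is a \emph{weak solution} if there is $\xi\in L^1(Q)$ with $\xi\in\beta(u)$ a.e.\ and, for a.e.\ $t$,
\begin{equation}\label{weak}
\int_\Omega(\pd_tu+\xi+\pi(u)-f)\zeta+\nabla u\cdot\nabla\zeta=\int_\Gamma\lambda\zeta\qquad\text{for all }\zeta\in C^1(\overline\Omega).
\end{equation}
It is a \emph{strong solution} if moreover $u\in L^2(0,T;H^2(\Omega))$ and $\xi\in L^2(Q)$.
\end{defn}

For a weak solution, $\lambda=\pdnu u$ in the sense of Green's formula, and $(u,\phi)$ determines $\xi$, $\lambda$ and $\xi_\Gamma$. A strong solution satisfies \eqref{P} almost everywhere.

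\subsection{Well-posedness}

\begin{thm}[Continuous dependence]\label{thm:cd}
Assume {\rm(A1)--(A3)}. Consider two variational solutions with the same $K\ge0$, and denote differences of solutions and of data by a hat. Then
\[
\norm{\hat u}_{\mathbb X_\Omega}+\norm{\hat\phi}_{\mathbb X_\Gamma}\le C\Big(\norm{\hat u_0}_\Omega+\norm{\hat\phi_0}_\Gamma+\int_0^T\big(\norm{\hat f}_\Omega+\norm{\hat f_\Gamma}_\Gamma\big)\,dt\Big).
\]
The constant depends only on $\Gamma,T,\pi,\pi_\Gamma$ and a bound for $L(\norm{\lambda_1}_{L^2(\Sigma)}+\norm{\lambda_2}_{L^2(\Sigma)})$. In particular, the data determine $(u,\phi)$.
\end{thm}

Existence depends on the behavior of $h$ at the finite endpoints of $I$. We say that $h$ \emph{crosses} the endpoint $e=\max I$ if $h(s)>e$ for some $s\in D(\beta_\Gamma)$, and analogously for $e=\min I$. Let $Z$ be the closure of the set $\{h(s):s\in I_\Gamma,\ h'(s)=0\}$ of critical values.
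\begin{enumerate}[label=(A\arabic*),start=5]
\item If a finite endpoint $e$ of $I$ lies in $Z$, then $\hat\beta(e)<\infty$ and $h$ does not cross $e$.
\item $h$ crosses no finite endpoint $e$ of $I$ with $\hat\beta(e)<\infty$.
\end{enumerate}
Both conditions are void if $I=\R$, and (A5) is void if $h'$ has no zeros. If $\hat\beta$ is finite on $I$, then (A6) means $h(D(\beta_\Gamma))\subset I$ and implies (A5). For strong solutions we use either of the following conditions, each of which implies (A6).
\begin{enumerate}[label=(A\arabic*),start=7]
\item $h(D(\beta_\Gamma))\subset I$, and $\beta^\circ\in L^p(I\cap(-R,R))$ for some $p>3$ and all $R>0$.
\item $h(D(\beta_\Gamma))\subset D(\beta)$, and for each $R>0$ there is $C_R$ with $|\beta^\circ(h(s))|\le C_R(1+|\beta_\Gamma^\circ(s)|)$ for all $s\in D(\beta_\Gamma)\cap[-R,R]$.
\end{enumerate}

\begin{thm}[Existence]\label{thm:ex}
Assume {\rm(A1)--(A5)}. For each $K\in[0,1]$ there is a variational solution with the following properties. The norms in \eqref{class} and $\norm{\phi}_{L^\infty(\Sigma)}$ are bounded independently of $K$, and:
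\begin{enumerate}[label={\rm(\roman*)}]
\item Under {\rm(A6)} it is a weak solution.
\item Under {\rm(A7)} or {\rm(A8)} it is a strong solution.
\item Let $K=0$ and assume {\rm(A7)}. Suppose that $f$ and $f_\Gamma$ are of class $H^1(0,T;L^2)$, that $u_0$ and $\phi_0$ are of class $H^2$, and that $\beta^\circ(u_0)\in L^2(\Omega)$, $\beta_\Gamma^\circ(\phi_0)\in L^2(\Gamma)$. Then, on $\Omega$ and $\Gamma$ respectively,
\[
u,\phi\in L^\infty(0,T;H^2)\cap H^1(0,T;H^1)\cap W^{1,\infty}(0,T;L^2),\qquad \xi,\xi_\Gamma\in L^\infty(0,T;L^2).
\]
\end{enumerate}
\end{thm}

\subsection{Error estimates}

Fix admissible data. We mark the solutions of Theorem \ref{thm:ex} with a subscript $K$ when $K>0$, omit the subscript when $K=0$, and put
\[
\EE(K):=\norm{u_K-u}_{\mathbb X_\Omega}+\norm{\phi_K-\phi}_{\mathbb X_\Gamma}.
\]
The linear rate uses a weaker form of (A8).
\begin{enumerate}[label=(A\arabic*),start=9]
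\item For each $R>0$ there is $C_R$ such that every $s\in D(\beta_\Gamma)\cap[-R,R]$ with $h'(s)\neq0$ satisfies $h(s)\in D(\beta)$ and $|h'(s)\beta^\circ(h(s))|\le C_R(1+|\beta_\Gamma^\circ(s)|)$.
\end{enumerate}
A graph is called \emph{logarithmic} if it is a positive multiple of $\log\frac{1+r}{1-r}$, $|r|<1$.

\begin{thm}[Convergence rate]\label{thm:rate}
Assume {\rm(A1)--(A5)}. The following holds as $K\to0$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\EE(K)=o(K^{1/2})$. Under {\rm(A6)}, also $\lambda_K\to\pdnu u$ in $L^2(\Sigma)$.
\item Either $\EE\equiv0$, or $\liminf\EE(K)/K>0$.
\item If the limit solution is strong and {\rm(A9)} holds, then
\[
\EE(K)+K^{1/2}\norm{\lambda_K-\pdnu u}_{L^2(\Sigma)}\le CK.
\]
\item If $\beta$ is logarithmic and {\rm(A6)} holds, then $\EE(K)\le CK|\log K|$, whatever $\beta_\Gamma$ is.
\end{enumerate}
\end{thm}

\subsection{Sharpness}

\begin{thm}[Counterexamples]\label{thm:sharp}
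Assume {\rm(A1)--(A3)}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Whenever {\rm(A6)} fails, there are admissible data for which the limit problem has no weak solution.
\item For each $\sigma\in(\frac12,1)$ there is an example satisfying {\rm(A1)--(A6)} in which $\EE(K)\ge cK^{3/2-\sigma}$ for small $K$, with $c>0$.
\item Condition {\rm(A5)} cannot be dropped from Theorem \ref{thm:ex}, even if $h(D(\beta_\Gamma))\subset D(\beta)$.
\end{enumerate}
\end{thm}

Thus, under (A5), condition (A6) characterizes weak solvability for all admissible data. For the usual potentials the results combine as follows.

\begin{cor}\label{cor}
Assume {\rm(A1)--(A3)} and one of the following:
\begin{enumerate}[label={\rm(\alph*)}]
\item $D(\beta)$ is closed and $\beta_\Gamma$ is arbitrary. This covers every finite $\hat\beta$ and the double obstacle potential.
\item $\beta$ and $\beta_\Gamma$ are logarithmic.
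\end{enumerate}
Then the limit problem has a strong solution for all admissible data if and only if $h(D(\beta_\Gamma))\subset I$. In that case the solution is unique, and either $\EE\equiv0$ or $cK\le\EE(K)\le CK$ for small $K$, with $c>0$.
\end{cor}

We do not claim that (A7)--(A9) are necessary, nor that the logarithm in Theorem \ref{thm:rate}(iv) is sharp.

\section{Continuous dependence}\label{sec:cd}

For later use we allow two parameters $K_1,K_2\geq0$. Put $\hat h:=h(\phi_1)-h(\phi_2)$. Taylor's formula gives
\begin{align*}
\hat\lambda\hat h-\big(h'(\phi_1)\lambda_1-h'(\phi_2)\lambda_2\big)\hat\phi
&=\lambda_1\big(\hat h-h'(\phi_1)\hat\phi\big)-\lambda_2\big(\hat h-h'(\phi_2)\hat\phi\big)\\
&\le \tfrac L2(|\lambda_1|+|\lambda_2|)\hat\phi^2 .
\end{align*}
Since $\Gamma$ is two-dimensional,
\begin{equation}\label{GN}
\norm{\theta}_{L^4(\Gamma)}^2\le C\norm{\theta}_\Gamma\norm{\theta}_{H^1(\Gamma)}.
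\end{equation}
Testing the difference of the surface equations with $\hat\phi$ and using $\hat\xi_\Gamma\hat\phi\ge0$, we therefore get
\begin{equation}\label{cd1}
\frac12\frac d{dt}\norm{\hat\phi}_\Gamma^2+\frac12\norm{\surf\hat\phi}_\Gamma^2+\int_\Gamma\hat\lambda\hat h\le \mu\norm{\hat\phi}_\Gamma^2+\norm{\hat f_\Gamma}_\Gamma\norm{\hat\phi}_\Gamma,
\end{equation}
where $\mu:=C(1+L^2\norm{\lambda_1}_\Gamma^2+L^2\norm{\lambda_2}_\Gamma^2)\in L^1(0,T)$. Now use each bulk solution as $v$ in the inequality \eqref{VI} for the other, and add both inequalities to \eqref{cd1}. On $\Gamma$ we have $\hat u=\hat h-(K_1\lambda_1-K_2\lambda_2)$. Hence $y:=\norm{\hat u}_\Omega^2+\norm{\hat\phi}_\Gamma^2$ satisfies
\begin{equation}\label{cd2}
\frac12y'+\norm{\nabla\hat u}_\Omega^2+\frac12\norm{\surf\hat\phi}_\Gamma^2+\int_\Gamma(K_1\lambda_1-K_2\lambda_2)\hat\lambda\le\mu y+\big(\norm{\hat f}_\Omega+\norm{\hat f_\Gamma}_\Gamma\big)y^{1/2}.
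\end{equation}
For $K_1=K_2$ the boundary integral is nonnegative, and Gronwall's lemma proves Theorem \ref{thm:cd}.

\section{Existence}\label{sec:ex}

Let $d$ be the distance to $\Gamma$. Fix a nondecreasing function $\rho$ of $d$ such that $\rho\in C^\infty(\overline\Omega)$, $\rho=d$ near $\Gamma$, $\rho$ is constant outside a collar of $\Gamma$, and $|\nabla\rho|\le1$. Its maximum can be taken as small as we like. Set $X:=-\nabla\rho$, so that $|X|\le1$ and $X=\nu$ on $\Gamma$.

\subsection{Approximation scheme}

Let $0<K\le1$ and $0<\eps\le K^2$. We replace $\beta$ by its Yosida approximation $\beta_\eps=\hat\beta_\eps'$ and leave $\beta_\Gamma$ unchanged. Recall that $\beta_\eps$ is nondecreasing and Lipschitz, that $|\beta_\eps|\le|\beta^\circ|$, that $\hat\beta_\eps\nearrow\hat\beta$, and that
\[
\hat\beta_\eps(r)\ge\tfrac\eps2\beta_\eps(r)^2\ge\tfrac1{2\eps}\operatorname{dist}(r,I)^2 .
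\]

Given $F\in L^2(\Sigma)$, the theory of subdifferential flows with Lipschitz perturbations \cite[Chapter III]{B} gives a unique solution $\phi\in H^1(0,T;L^2(\Gamma))\cap L^2(0,T;H^2(\Gamma))$ of
\[
\pd_t\phi-\LB\phi+\xi_\Gamma+\pi_\Gamma(\phi)=f_\Gamma-F,\qquad\xi_\Gamma\in\beta_\Gamma(\phi),\qquad\phi(0)=\phi_0 .
\]
Its norm is at most $C(1+\norm{F}_{L^2(\Sigma)})$, and
\begin{equation}\label{angle}
\norm{\LB\phi}_\Gamma^2+\norm{\xi_\Gamma}_\Gamma^2\le\norm{-\LB\phi+\xi_\Gamma}_\Gamma^2 .
\end{equation}
The map $F\mapsto\phi$ is continuous and compact in $L^2(\Sigma)$. Next solve the bulk equation, whose nonlinearity is now Lipschitz, with Robin datum $h(\phi)$. The map $\phi\mapsto u$ is Lipschitz from $L^2(\Sigma)$ to $L^2(0,T;H^1(\Omega))$. Hence
\[
\mathcal TF:=K^{-1}h'(\phi)(h(\phi)-u)
\]
is continuous and compact in $L^2(\Sigma)$. Testing the two equations with $\phi$ and $u$ gives
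\[
\int_0^t\norm{\mathcal TF}_\Gamma^2\le C_{K}\Big(1+\int_0^t\!\!\int_0^s\norm{F}_\Gamma^2\Big).
\]
By Gronwall's lemma the solutions of $F=\tau\mathcal TF$, $\tau\in[0,1]$, are bounded, so Schaefer's theorem yields a fixed point. Since $h(\phi)\in H^1(0,T;L^2(\Gamma))\cap L^\infty(0,T;H^1(\Gamma))$, linear parabolic theory gives $u\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2(\Omega))$. We set
\[
\lambda:=\pdnu u,\qquad g:=f-\pi(u)-\pd_tu,\qquad\text{so that}\quad-\Delta u+\beta_\eps(u)=g .
\]

\subsection{Two elliptic lemmas}

Let $\gamma(r):=\operatorname{sign}(r)(2\hat\beta_\eps(r))^{1/2}$. This function is nondecreasing and Lipschitz, and $\gamma\gamma'=\beta_\eps$, where we put $\gamma'=0$ on $\{\gamma=0\}$. Let $\gamma_K$ be its Yosida approximation, so that $\ell=\gamma_K(r)$ solves $\ell=\gamma(r-K\ell)$. Then $\gamma_K$ is nondecreasing and Lipschitz, and
\begin{equation}\label{gam}
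|\gamma_K(r)|\le\min\big\{|r|/K,\ (2\hat\beta(r))^{1/2}\big\}.
\end{equation}

\begin{lemma}\label{lem:flux}
Let $K>0$ and $\theta\in H^1(\Gamma)$. Let $u\in H^2(\Omega)$ solve $-\Delta u+\beta_\eps(u)=g$ with $K\pdnu u+u=\theta$, and put $E:=\int_\Omega|\nabla u|^2+\hat\beta_\eps(u)$. Then, with $C$ depending only on $\Omega$,
\[
\norm{\pdnu u-\gamma_K(\theta)}_\Gamma^2\le\norm{\pdnu u-\gamma(u)}_\Gamma^2\le\norm{\surf\theta}_\Gamma^2+C\big(E+\norm g_\Omega E^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The function $\ell\mapsto\ell-\gamma(\theta-K\ell)$ has slope at least $1$ and vanishes at $\gamma_K(\theta)$. Evaluating it at $\ell=\pdnu u$ gives the first inequality.

For the second, test the equation with $\gamma(u)-X\cdot\nabla u$. Integration by parts gives
\begin{align*}
\int_\Omega(-\Delta u+\beta_\eps(u))\gamma(u)&=\int_\Omega\gamma'(u)\big(|\nabla u|^2+\gamma(u)^2\big)-\int_\Gamma\gamma(u)\pdnu u,\\
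\int_\Omega\Delta u\,X\cdot\nabla u&=\frac12\int_\Gamma\big(|\pdnu u|^2-|\surf u|^2\big)+O(E),\\
-\int_\Omega\beta_\eps(u)X\cdot\nabla u&=-2\int_\Omega\gamma'(u)\gamma(u)X\cdot\nabla u+\frac12\int_\Gamma\gamma(u)^2+O(E).
\end{align*}
In the last line we wrote $-\beta_\eps=-2\gamma\gamma'+\hat\beta_\eps'$. As $|X|\le1$, the terms containing $\gamma'$ have a nonnegative sum. Therefore
\begin{equation}\label{rellich}
\norm{\pdnu u-\gamma(u)}_\Gamma^2\le\norm{\surf u}_\Gamma^2+C\big(E+\norm g_\Omega E^{1/2}\big).
\end{equation}

It remains to estimate $\surf u$. Let $Y$ be one of the fields $\mathbf e_i-X_iX$, $i=1,2,3$, and let $w:=Y\cdot\nabla u$. On $\Gamma$ the field $Y$ is tangential and $w$ is the $i$-th component of $\surf u$. Since $Y$ is constant along normals near $\Gamma$, we also have $\operatorname{div}Y=\operatorname{div}_\Gamma Y$ on $\Gamma$. Test the equation with $-\operatorname{div}(\zeta Y)$ for smooth $\zeta$, and integrate by parts along $Y$ in $\Omega$ and on $\Gamma$. This gives
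\[
\int_\Omega\big(\nabla w\cdot\nabla\zeta+\beta_\eps'(u)w\zeta\big)+\frac1K\int_\Gamma(w-Y\cdot\surf\theta)\zeta\le C\big(\norm g_\Omega+E^{1/2}\big)\norm\zeta_{H^1(\Omega)}.
\]
By density we may take $\zeta=w$. If $\norm w_\Gamma>\norm{Y\cdot\surf\theta}_\Gamma$, the boundary term is positive, so $\norm w_{H^1(\Omega)}\le C(\norm g_\Omega+E^{1/2})$. The trace inequality
\begin{equation}\label{trace}
\norm w_\Gamma^2\le C\norm w_\Omega\norm w_{H^1(\Omega)}
\end{equation}
then gives $\norm w_\Gamma^2\le C(E+\norm g_\Omega E^{1/2})$. In either case
\[
\norm w_\Gamma^2\le\norm{Y\cdot\surf\theta}_\Gamma^2+C\big(E+\norm g_\Omega E^{1/2}\big).
\]
Sum over $i$ and insert the result in \eqref{rellich}.
\end{proof}

The second lemma uses the $L^1$ technique of Brezis and Strauss \cite{BS}. If $u\in H^2(\Omega)$ solves $-\Delta u+\beta_\eps(u)=g$ and $k>0$, test with $\min\{1,(\beta_\eps(u)-k)^+/\delta\}$ and let $\delta\to0$. The result is
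\begin{equation}\label{kato}
\int_\Omega(\beta_\eps(u)-k)^+\le\int_\Omega(g-k)^++\int_{\Gamma\cap\{\beta_\eps(u)>k\}}\pdnu u .
\end{equation}

\begin{lemma}\label{lem:bar}
Let $K\ge0$, $b\ge0$ and $\hat\beta(b)<\infty$. Let $u\in H^2(\Omega)$ solve $-\Delta u+\beta_\eps(u)=g$ with $K\pdnu u+u\le b$ on $\Gamma$. Then for $k>0$, with $C$ depending only on $\Omega$,
\[
\int_\Omega(\beta_\eps(u)-k)^+\le\int_\Omega(g-k)^++C\,m(k)^{1/2},\qquad m(k):=\int_0^b(\beta^\circ(r)-k)^+\,dr .
\]
\end{lemma}

\begin{proof}
We have $\pdnu u\le0$ a.e.\ on $\Gamma\cap\{u>b\}$, a null set if $K=0$. So \eqref{kato} suffices if $\beta_\eps(b)\le k$.

Otherwise put $j:=(\beta_\eps-k)^+$ and solve $U'=-(2\int_0^Uj)^{1/2}$, $U(0)=b$, on $[0,\infty)$. The right-hand side is Lipschitz in $U$, so $U$ never reaches an equilibrium. Thus $U''=j(U)>0$ and $|U'|\le(2m(k))^{1/2}$. The function $w:=U(\rho)$ satisfies
\[
\Delta w\le j(w)+Cm(k)^{1/2}\ \text{ in }\Omega,\qquad w=b,\quad\pdnu w\ge0\ \text{ on }\Gamma.
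\]
Multiplying $\Delta(u-w)$ by $\min\{1,(u-w)^+/\delta\}$ and letting $\delta\to0$ gives $\int_{\{u>w\}}\Delta(u-w)\le0$. On $\{u>w\}$ we have $\Delta u=j(u)+k-g$, and elsewhere $j(u)\le j(w)$. Hence
\[
\int_\Omega j(u)\le\int_\Omega(g-k)^++\int_\Omega j(w)+Cm(k)^{1/2}.
\]
Finally, $j(U)$ is nonincreasing and $|\{\rho<s\}|\le Cs$. Therefore $\int_\Omega j(w)\le C\int_0^\infty U''\le Cm(k)^{1/2}$.
\end{proof}

\subsection{Uniform estimates}

We return to the approximate solution. Constants $C$ are independent of $\eps$ and $K$.

\paragraph{First estimate.} Testing with $\pd_tu$ and $\pd_t\phi$ gives
\begin{multline*}
\frac d{dt}\Big(\int_\Omega\tfrac12|\nabla u|^2+\hat\beta_\eps(u)+\int_\Gamma\tfrac12|\surf\phi|^2+\hat\beta_\Gamma(\phi)+\tfrac K2\lambda^2\Big)+\norm{\pd_tu}_\Omega^2+\norm{\pd_t\phi}_\Gamma^2\\
=\int_\Omega(f-\pi(u))\pd_tu+\int_\Gamma(f_\Gamma-\pi_\Gamma(\phi))\pd_t\phi .
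\end{multline*}
Here $K\lambda=h(\phi)-u$ vanishes at $t=0$. Adding $\frac d{dt}(\norm u_\Omega^2+\norm\phi_\Gamma^2)$ to both sides and applying Gronwall's lemma, we obtain
\begin{multline}\label{e1}
\sup_t\Big(\norm u_{H^1(\Omega)}^2+\norm\phi_{H^1(\Gamma)}^2+\int_\Omega\hat\beta_\eps(u)+K\norm\lambda_\Gamma^2\Big)\\+\norm{\pd_tu}_{L^2(Q)}+\norm{\pd_t\phi}_{L^2(\Sigma)}+\norm g_{L^2(Q)}\le C.
\end{multline}
In particular $\norm{\operatorname{dist}(u,I)}_\Omega\le C\eps^{1/2}\le CK$. With \eqref{trace} this yields
\begin{equation}\label{dist}
\sup_t\norm{\operatorname{dist}(h(\phi),I)}_\Gamma\le CK^{1/2}.
\end{equation}

\paragraph{Second estimate.} By Lemma \ref{lem:flux} and \eqref{e1}, the remainder $\mathsf r:=\lambda-\gamma_K(h(\phi))$ satisfies $\norm{\mathsf r}_\Gamma^2\le\norm{\lambda-\gamma(u)}_\Gamma^2\le C(1+\norm g_\Omega)$. Thus
\begin{equation}\label{e2}
\norm{\mathsf r}_{L^4(0,T;L^2(\Gamma))}+\norm{\lambda-\gamma(u)}_{L^4(0,T;L^2(\Gamma))}\le C .
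\end{equation}

\paragraph{Third estimate.} We claim that
\begin{equation}\label{e3}
\norm\phi_{L^\infty(\Sigma)}+\norm\lambda_{L^2(\Sigma)}\le C.
\end{equation}
From here on only the surface equation is used, so we work on one component of $\Gamma$ and keep the same notation. The essential range of $\phi_0\in H^1(\Gamma)$ is then an interval. It lies in a connected component $J$ of the closed set $I_\Gamma\cap h^{-1}(I)$. By (A4) it contains a point $s_0\in D(\beta_\Gamma)$ with $\hat\beta(h(s_0))<\infty$. In view of \eqref{e2} and the symmetry $\phi\mapsto-\phi$, it suffices to prove
\begin{equation}\label{goal}
\phi\le C,\qquad\norm{\gamma_K(h(\phi))}_{L^2(\{\phi\ge s_0\})}\le C .
\end{equation}

Let $s_+:=\sup J$. If $s_0<s<s_+$ and $h(s)$ is an endpoint of $I$, then $h'(s)=0$, so $\hat\beta(h(s))<\infty$ by (A5). Moreover $\hat\beta$ is bounded on compact subsets of $\{\hat\beta<\infty\}$. Hence
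\begin{equation}\label{fin}
\hat\beta\circ h\text{ is bounded on }[s_0,s]\text{ for }s<s_+,\text{ and for }s=s_+<\infty\text{ if }\hat\beta(h(s_+))<\infty.
\end{equation}

Put $G(s):=h'(s)\gamma_K(h(s))$, and note that $G\ge0$ wherever $hh'\ge0$. On $\{\phi>s_0\}$ we have $\xi_\Gamma\ge\beta_\Gamma^\circ(s_0)$, and so
\begin{equation}\label{sub}
\pd_t\phi-\LB\phi+G(\phi)\le H:=|f_\Gamma-\pi_\Gamma(\phi)-h'(\phi)\mathsf r|+|\beta_\Gamma^\circ(s_0)| .
\end{equation}
The function $H$ is bounded in $L^q(0,T;L^2(\Gamma))$.

We shall repeatedly use the following comparison. Let $\kappa:=\frac12-\frac1q>0$. Suppose that $\pd_t\phi-\LB\phi\le\tilde H$ on $\{\phi>c\}$ for $t_1<t<t_1+\tau$, with $\tilde H\ge0$. Then
\begin{equation}\label{comp}
\phi(t_1+\tau)\le c+C\tau^{-1/2}\norm{(\phi(t_1)-c)^+}_\Gamma+C\tau^\kappa\norm{\tilde H}_{L^q(t_1,t_1+\tau;L^2(\Gamma))}.
\end{equation}
Indeed, let $z\ge0$ solve $\pd_tz-\LB z=\tilde H$ with $z(t_1)=(\phi(t_1)-c)^+$. Testing with $(\phi-c-z)^+$ shows $\phi\le c+z$. Then \eqref{comp} follows from Duhamel's formula and the bound $\norm{e^{t\LB}}_{L^2\to L^\infty}\le Ct^{-1/2}$ for $t\le T$.

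Let $M(t):=\sup_{s\le t}\operatorname{ess\,sup}_\Gamma\phi(s)$, so that $s_0\le M(0)\le s_+$. By \eqref{gam}, $\norm{\gamma_K(h(\phi))}_\Gamma\le C/K$. Applying \eqref{comp} with $c=M(t_1)$ and $\tilde H=H+|G(\phi)|$, we see that $M$ is finite and continuous. We also see that \eqref{goal} holds when $K$ stays away from zero. We may thus assume that $K$ is small, and we distinguish three cases.

\medskip\noindent\emph{Case 1: $s_+=\infty$.} Let $(c_j,c_j')$ be disjoint subintervals of $(M(0),M(T))$ on which $hh'>0$. Let $t_j<t_j'$ be the first times at which $M$ equals $c_j$ and $c_j'$. The intervals $(t_j,t_j')$ are disjoint, and during $(t_j,t_j')$ we have $G(\phi)\ge0$ on $\{\phi>c_j\}$. By \eqref{comp},
\[
c_j'-c_j\le C(t_j'-t_j)^\kappa\norm H_{L^q(t_j,t_j';L^2(\Gamma))}.
\]
Since $2\kappa+\frac2q=1$, H\"older's inequality for sums gives
\begin{equation}\label{squares}
\sum_j(c_j'-c_j)^2\le CT^{2\kappa}\norm H_{L^q(0,T;L^2(\Gamma))}^2\le C .
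\end{equation}

Take $s\in(M(0),M(T)]$ with $h(s)\ne0$. Let $s'$ be the last zero of $h$ in $[M(0),s]$, or $s'=M(0)$ if there is none. Choose as $(c_j,c_j')$ the components of $\{hh'>0\}\cap(s',s)$. Then
\[
|h(s)|\le|h(M(0))|+\sum_j\int_{c_j}^{c_j'}|h'| .
\]
If $(s',s)$ is itself a component, the sum is at most $\norm{h'}_\infty(s-s')$. Otherwise $h'$ vanishes at an endpoint of each component, and the sum is at most $\frac L2\sum_j(c_j'-c_j)^2$. In both cases \eqref{squares} bounds it. Hence $|h|\le C_1$ on $[s_0,M(T)]$, with $C_1$ independent of $\eps$ and $K$.

Now let $s\in[s_0,M(T)]$ satisfy $h(s)h'(s)<0$. Moving to the left from $s$, the function $|h|$ increases until we meet $s_0$ or a critical point. So $h(s)$ lies between $0$ and a point of
\[
\{h(s_0)\}\cup\big(Z\cap I\cap[-C_1,C_1]\big).
\]
By (A5) this is a compact subset of $\{\hat\beta<\infty\}$. Thus \eqref{gam} gives $G\ge-C$ on all of $[s_0,M(T)]$. Applying \eqref{comp} with $c=M(0)$ and $\tilde H=H+C$, we get $M(T)\le C$. Now \eqref{goal} follows from \eqref{gam} and \eqref{fin}.

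\medskip\noindent\emph{Case 2: $s_+=\max I_\Gamma$ and $\hat\beta(h(s_+))<\infty$.} Then $\phi\le s_+$, and \eqref{gam} and \eqref{fin} give \eqref{goal}.

\medskip\noindent\emph{Case 3: $s_+<\infty$ and Case 2 does not apply.} Put $e:=h(s_+)$. If $s_+<\sup I_\Gamma$, then $h$ leaves $I$ at points arbitrarily close to $s_+$ on the right, so $e$ is an endpoint of $I$ crossed by $h$. Otherwise $\hat\beta(e)=\infty$ and $s_0<s_+$. In both situations (A5) gives $h'(s_+)\ne0$, and $h'(s_+)$ points out of $I$. By the symmetry $(u,h)\mapsto(-u,-h)$ we may assume that, for some $\delta>0$,
\[
e=\max I\ge0,\qquad h'\ge c_0>0\ \text{ on }[s_+-\delta,s_++\delta].
\]

As long as $M(t)\le s_++\delta$, we have $G(\phi)\ge0$ on $\{\phi>s_+\}$, and \eqref{dist} gives $\norm{(\phi-s_+)^+}_\Gamma\le CK^{1/2}$. Use \eqref{comp} with $c=s_+$ and $t_1=(t-K^{1/2})^+$, recalling that $\phi_0\le s_+$. This gives
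\[
\phi(t)\le s_++C(K^{1/4}+K^{\kappa/2})\le s_++\delta/2
\]
for small $K$. By continuity of $M$, this bound holds on all of $[0,T]$.

Let $s_1:=\max\{s_0,s_+-\delta\}$. By \eqref{fin}, $\hat\beta\circ h$ is bounded on $[s_0,s_1]$. Define $\vartheta(s):=0$ for $s\le s_1$ and
\[
\vartheta(s):=\gamma_K(h(s))-\gamma_K(h(s_1))\quad\text{for }s_1\le s\le s_++\delta,\qquad\Theta(s):=\int_{s_1}^s\vartheta .
\]
The function $\vartheta$ is nonnegative, nondecreasing and Lipschitz. Testing \eqref{sub} with $\vartheta(\phi)$ yields
\[
\frac d{dt}\int_\Gamma\Theta(\phi)+c_0\norm{\vartheta(\phi)}_\Gamma^2\le\int_\Gamma(H+C)\vartheta(\phi).
\]
Moreover $\Theta(\phi_0)\le C(1+\hat\beta(h(\phi_0))^{1/2})$, which is integrable. So $\vartheta(\phi)$ is bounded in $L^2(\Sigma)$. This proves \eqref{goal}, and hence \eqref{e3}.

\paragraph{Fourth estimate.} From the surface equation, \eqref{angle}, \eqref{e2} and \eqref{e3} we conclude that
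\begin{equation}\label{e4}
\norm\phi_{L^2(0,T;H^2(\Gamma))}+\norm{\xi_\Gamma}_{L^2(\Sigma)}+\int_\Sigma\hat\beta_\eps(u)\le C .
\end{equation}

\subsection{Passing to the limit}\label{sec:lim}

Given $K\in[0,1]$, take $K_n\in(0,1]$ with $K_n\to K$, and $\eps_n\to0$ with $\eps_n\le K_n^2$. Along a subsequence the approximate solutions converge weakly-$*$ in the spaces of \eqref{class}. By the Aubin--Lions lemma and \eqref{trace}, the functions $u_n$, $u_n|_\Sigma$ and $\phi_n$ converge strongly in $L^2$ and almost everywhere. Hence $h'(\phi_n)\lambda_n\rightharpoonup h'(\phi)\lambda$, and maximal monotonicity gives $\xi_\Gamma\in\beta_\Gamma(\phi)$. This proves \eqref{surf}.

The approximate solutions satisfy \eqref{VI} with $\hat\beta_{\eps_n}$ in place of $\hat\beta$. Integrate in time, use $\hat\beta_{\eps_n}(v)\le\hat\beta(v)$, and apply lower semicontinuity to $|\nabla u_n|^2$ and $\hat\beta_{\eps_n}(u_n)$. We obtain \eqref{VI}. The limit is therefore a variational solution with bounds independent of $K$.

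\paragraph{Weak solutions.} Assume (A6). We show that
\begin{equation}\label{equi}
\limsup_{n\to\infty}\int_Q(|\beta_{\eps_n}(u_n)|-k)^+\le\omega(k),\qquad\omega(k)\to0\ \text{ as }k\to\infty,
\end{equation}
with $\omega$ independent of $K$. By symmetry it is enough to treat positive parts. Note that $\int_Q(g_n-k)^+\le C/k$.

If $\sup I=\infty$ or $\hat\beta(\sup I)<\infty$, then \eqref{e3} or (A6), respectively, gives a fixed $b\ge0$ with $h(\phi_n)\le b$ and $\hat\beta(b)<\infty$. Lemma \ref{lem:bar} applies, and $m(k)\to0$.

In the remaining case $e:=\sup I$ is finite and $\hat\beta(e)=\infty$. Let $r<e$ be close to $e$, and let $k>\beta^\circ(r)$. By \eqref{e4}, the subset of $\Sigma$ on which $\beta_{\eps_n}(u_n)>k$ has measure at most $C/\hat\beta_{\eps_n}(r)$. Then \eqref{kato} and \eqref{e3} bound the upper limit by $C/k+C\hat\beta(r)^{-1/2}$. Letting $r\to e$ proves \eqref{equi}.

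By the Dunford--Pettis theorem, $\beta_{\eps_n}(u_n)\rightharpoonup\xi$ in $L^1(Q)$ along a subsequence, and \eqref{weak} follows. On sets where $u$ is bounded and $u_n\to u$ uniformly, we may pass to the limit in $\beta_{\eps_n}(u_n)(r-u_n)\le\hat\beta(r)-\hat\beta_{\eps_n}(u_n)$ for each $r\in\R$. By Egorov's theorem, $\xi\in\beta(u)$ a.e. This proves Theorem \ref{thm:ex}(i). We also retain the bound $\int_Q(|\xi|-k)^+\le\omega(k)$.

\paragraph{Strong solutions.} Under (A7), Lemma \ref{lem:bar} applies to both signs, with $m(k)\le C\min\{1,k^{1-p}\}$. As $p>3$, integration over $k\in(0,\infty)$ gives
\begin{equation}\label{L2}
\norm{\beta_\eps(u)}_\Omega^2\le\norm g_\Omega^2+C .
\end{equation}
Under (A8) we test the approximate bulk equation with $\beta_\eps(u)$. Since $K\lambda=h(\phi)-u$, monotonicity gives $\lambda\beta_\eps(u)\le\lambda\beta_\eps(h(\phi))$ on $\Gamma$. Therefore
\begin{equation}\label{L2b}
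\norm{\beta_\eps(u)}_\Omega^2\le\norm g_\Omega^2+2\norm\lambda_\Gamma\norm{\beta^\circ(h(\phi))}_\Gamma ,
\end{equation}
and the right-hand side is bounded in $L^1(0,T)$ by \eqref{e3} and \eqref{e4}.

In both cases the limit has $\xi,\Delta u\in L^2(Q)$. If $K>0$, then $\lambda\in L^2(0,T;H^{1/2}(\Gamma))$. If $K=0$, then $u|_\Sigma=h(\phi)\in L^2(0,T;H^2(\Gamma))$, by \eqref{GN} applied to $\surf\phi$. Elliptic regularity proves Theorem \ref{thm:ex}(ii).

\subsection{Further regularity}

In the setting of Theorem \ref{thm:ex}(iii), the pair $(u_0,\phi_0)$ is a stationary strong solution for suitable time-independent forces in $L^2$. Theorem \ref{thm:cd} on $(0,\tau)$ gives
\[
\norm{u(\tau)-u_0}_\Omega+\norm{\phi(\tau)-\phi_0}_\Gamma\le C\tau .
\]
Comparing the solution with its translate by $\tau$, we get $\pd_tu\in\mathbb X_\Omega$ and $\pd_t\phi\in\mathbb X_\Gamma$. In particular $g\in L^\infty(0,T;L^2(\Omega))$.

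For a.e.\ $t$, the function $u(t)$ is the unique solution of $-\Delta w+\beta(w)\ni g(t)$ with $w|_\Gamma=h(\phi(t))$. The Yosida approximations of this elliptic problem satisfy \eqref{L2}, by Lemma \ref{lem:bar} with $K=0$. Hence $\xi,\Delta u\in L^\infty(0,T;L^2(\Omega))$. Inequality \eqref{rellich} uses no boundary condition. Applied with the zero graph, it gives $\lambda\in L^\infty(0,T;L^2(\Gamma))$. Now \eqref{angle} bounds $\phi$ in $L^\infty(0,T;H^2(\Gamma))$ and $\xi_\Gamma$ in $L^\infty(0,T;L^2(\Gamma))$. Elliptic regularity gives $u\in L^\infty(0,T;H^2(\Omega))$, which completes the proof of Theorem \ref{thm:ex}.

\section{Error estimates}\label{sec:rate}

We write $\hat u=u_K-u$, $\hat\phi=\phi_K-\phi$, $\hat\lambda=\lambda_K-\lambda$ and $\hat h=h(\phi_K)-h(\phi)$.

\subsection{General graphs}

By the compactness argument of Section \ref{sec:lim}, every sequence $K\to0$ has a subsequence along which the solutions converge to a variational solution of the limit problem. In particular $\lambda_K\rightharpoonup\lambda$ in $L^2(\Sigma)$. The pair $(u,\phi)$ does not depend on the subsequence. Under (A6) the $\xi_K$ are equi-integrable, so the limit is a weak solution and $\lambda=\pdnu u$.

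Use \eqref{cd2} with $K_1=K$ and $K_2=0$. Its boundary term is $K\norm{\hat\lambda}_\Gamma^2+K\int_\Gamma\lambda\hat\lambda$, so Gronwall's lemma gives
\[
\EE(K)^2+K\norm{\hat\lambda}_{L^2(\Sigma)}^2\le CK\sup_{t\le T}\Big|\int_0^t\!\!\int_\Gamma\lambda\hat\lambda\Big| .
\]
The integrals on the right are equicontinuous in $t$ and tend to zero for each $t$. So the supremum tends to zero, which proves Theorem \ref{thm:rate}(i).

On $\Sigma$ we have $K\lambda_K=\hat h-\hat u$, so $K\norm{\lambda_K}_{L^2(\Sigma)}\le C\EE(K)$. If $\liminf\EE(K)/K=0$, then $(u,\phi)$ solves the limit problem with $\lambda=0$. It then solves \eqref{P} for every $K$, and $\EE\equiv0$ by uniqueness. This proves (ii).

\subsection{The linear rate}

Let the limit solution be strong and let $K$ be small. The function
\[
N:=1+\norm u_{H^2(\Omega)}+\norm{\pd_tu}_\Omega+\norm\xi_\Omega+\norm{\pd_t\phi}_\Gamma+\norm{\pd_t\phi_K}_\Gamma+\norm{\xi_{\Gamma,K}}_\Gamma+\norm{\lambda_K}_\Gamma
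\]
is bounded in $L^2(0,T)$. Let $S:=\{x\in\Omega:d(x)<K\}$. The map $\Phi(x):=x-KX(x)$ is a diffeomorphism of $\Omega$ onto $\Omega\setminus\overline S$. We extend functions on $\Gamma$ to $S$ constantly along normals. Integration along normals gives
\begin{equation}\label{layer}
\begin{gathered}
\norm\theta_{L^2(S)}\le CK^{1/2}\norm\theta_\Gamma,\qquad\norm{w-w|_\Gamma}_{L^2(S)}\le CK\norm{\nabla w}_{L^2(S)},\\
\norm{w\circ\Phi-w}_{H^j(\Omega)}\le CK\norm w_{H^{j+1}(\Omega)}\quad(j=0,1).
\end{gathered}
\end{equation}

\paragraph{Step 1: comparison with a displaced solution.} Put $v:=u\circ\Phi$ and $z:=u_K-v$. By \eqref{layer}, $\norm{v-u}_{\mathbb X_\Omega}+\norm{z(0)}_\Omega\le CK$. On $\Gamma$, Taylor's formula gives $v=u-K\lambda+\mathcal R$ with $\norm{\mathcal R}_\Gamma\le CK^{3/2}N$. Hence
\begin{equation}\label{ztrace}
z=\hat h-K\hat\lambda-\mathcal R\quad\text{on }\Gamma .
\end{equation}
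Since $\xi\circ\Phi\in\beta(v)$, we have $\hat\beta(u_K)-\hat\beta(v)\ge(\xi\circ\Phi)z$. Insert $v$ in the inequality \eqref{VI} for $u_K$, and subtract the equation for $u$ tested with $z$. With $a:=\pd_tu+\xi$ this yields
\[
\frac12\frac d{dt}\norm z_\Omega^2+\norm{\nabla z}_\Omega^2\le\int_\Gamma\hat\lambda z+\int_\Omega(a-a\circ\Phi)z+C\norm z_\Omega^2+CKN\norm z_{H^1(\Omega)}.
\]
A change of variables shows that
\[
\int_\Omega(a-a\circ\Phi)z=\int_Saz+\int_\Omega(a\circ\Phi)\big((z\circ\Phi)\det D\Phi-z\big)\le\int_Saz+CKN\norm z_{H^1(\Omega)}.
\]
By \eqref{layer} and \eqref{ztrace},
\begin{gather*}
\int_Sa(z-\hat h)\le CN\big(K\norm{\nabla z}_\Omega+K^{3/2}\norm{\hat\lambda}_\Gamma+K^2N\big),\\
\int_\Gamma\hat\lambda z\le\int_\Gamma\hat\lambda\hat h-K\norm{\hat\lambda}_\Gamma^2+CK^{3/2}N\norm{\hat\lambda}_\Gamma .
\end{gather*}
Adding \eqref{cd1} cancels $\int_\Gamma\hat\lambda\hat h$. For $y:=\norm z_\Omega^2+\norm{\hat\phi}_\Gamma^2$, Young's inequality then gives
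\begin{equation}\label{main}
y'+\norm{\nabla z}_\Omega^2+\norm{\surf\hat\phi}_\Gamma^2+K\norm{\hat\lambda}_\Gamma^2\le CN^2(K^2+y)+2\int_S\pd_tu\,\hat h+2\int_S\xi\hat h .
\end{equation}

\paragraph{Step 2: the time derivative in the layer.} On $S$ let $w:=u-h(\phi)=u-u|_\Gamma$. By \eqref{layer}, $\norm w_{L^2(S)}\le C\min\{K,K^{3/2}N\}$. Since $\hat h(0)=0$, integration by parts in time gives
\begin{equation}\label{step2}
\begin{aligned}
\int_0^t\!\!\int_S\pd_tu\,\hat h&=\int_0^t\!\!\int_S\big(\hat h\,\pd_th(\phi)-w\,\pd_t\hat h\big)+\int_Sw(t)\hat h(t)\\
&\le C\int_0^t\big(KN\norm{\hat\phi}_\Gamma+K^2N^2\big)+CK^{3/2}\norm{\hat\phi(t)}_\Gamma .
\end{aligned}
\end{equation}

\paragraph{Step 3: the graph in the layer.} We first show that
\begin{equation}\label{line}
\int_S(\xi w)^+\le CK^2N^2 .
\end{equation}
Fix a collar of $\Gamma$ of width $d_0\ge2K$, independent of $K$. Let $V(x)$ and $\eta(x)\in\beta(V(x))$, $0<x<d_0$, be the restrictions of $u$ and $\xi$ to an inward normal segment. For almost every segment, $n:=\norm V_{H^2(0,d_0)}+\norm\eta_{L^2(0,d_0)}$ is finite. Since $\beta_\eps'\ge0$,
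\[
\big((d_0-x)\beta_\eps(V)V'\big)'\ge\beta_\eps(V)\big((d_0-x)V''-V'\big).
\]
Integrating from $x$ to $d_0$ and using $|\beta_\eps(V)|\le|\eta|$, we get $\beta_\eps(V)V'\le Cn^2$ on $(0,d_0/2)$. The graph $\beta$ is multivalued at only countably many points, and $V'=0$ a.e.\ on each level set of $V$. Letting $\eps\to0$ therefore gives $\eta V'\le Cn^2$ a.e.\ on $(0,d_0/2)$.

For $x<K$ we have $|V(x)-V(0)-xV'(x)|\le K^{3/2}n$. It follows that
\[
\int_0^K\big(\eta\,(V-V(0))\big)^+dx\le\int_0^K\big(CKn^2+K^{3/2}n|\eta|\big)dx\le CK^2n^2 .
\]
Integration over $\Gamma$ proves \eqref{line}.

Next we claim that, under (A9),
\begin{equation}\label{point}
\xi\hat h\le(\xi w)^++C(1+|\xi_{\Gamma,K}|)|\hat\phi|+\tfrac L2|\xi|\hat\phi^2\qquad\text{a.e.\ in }S.
\end{equation}
Only points with $\xi\hat h>0$ matter, and by symmetry we may assume $\xi>0$ and $\hat h>0$. If $u\ge h(\phi_K)$, then $\hat h\le w$ and \eqref{point} holds. If $u<h(\phi_K)$, we use
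\[
\hat h\le|h'(\phi_K)||\hat\phi|+\tfrac L2\hat\phi^2 .
\]
When $h'(\phi_K)\ne0$, we have $h(\phi_K)\in D(\beta)$, and monotonicity gives $0<\xi\le\beta^\circ(h(\phi_K))$. As $\phi_K$ is uniformly bounded, (A9) yields $\xi|h'(\phi_K)|\le C(1+|\xi_{\Gamma,K}|)$. This proves \eqref{point}.

From \eqref{line}, \eqref{point} and \eqref{GN} we get
\begin{equation}\label{step3}
\begin{aligned}
\int_S\xi\hat h&\le CK^2N^2+CKN\norm{\hat\phi}_\Gamma+CN\norm{\hat\phi}_{L^4(\Gamma)}^2\\
&\le\tfrac14\norm{\surf\hat\phi}_\Gamma^2+CN^2(K^2+y).
\end{aligned}
\end{equation}
Integrate \eqref{main} in time, insert \eqref{step2} and \eqref{step3}, and apply Gronwall's lemma. This proves Theorem \ref{thm:rate}(iii).

\subsection{Logarithmic graphs and the corollary}

Let $\beta(r)=c\log\frac{1+r}{1-r}$ and assume (A6). Then (A7) holds, so the limit solution is strong. At a point of $S$ where $\xi>2c|\log K|$, we have $u\ge1-2K^2$, and hence $\hat h\le1-h(\phi)\le w+2K^2$. Negative $\xi$ is treated symmetrically. So \eqref{point} can be replaced by
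\[
\xi\hat h\le(\xi w)^++2K^2|\xi|+C|\log K||\hat\phi| .
\]
This changes $K^2$ into $K^2|\log K|^2$ in \eqref{step3} and proves Theorem \ref{thm:rate}(iv).

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases $\hat\beta$ is finite on $I$, so necessity is Theorem \ref{thm:sharp}(i), proved below. Conversely, the inclusion gives (A5) and (A7), and it remains to check (A9). In case (a), $\beta^\circ$ is bounded on bounded subsets of $I$, and (A9) follows.

In case (b), let $|s|<1$ with $h'(s)\neq0$, and put $\tau:=\min\{1-|s|,\,|h'(s)|/(L+1)\}$. Since $|h(s\pm\tau)|\le1$, Taylor's formula gives $1-|h(s)|\ge\tau|h'(s)|/2$. Hence
\[
|h'(s)\beta(h(s))|\le C|h'(s)|\log\frac4{\tau|h'(s)|}\le C\big(1+|\log(1-|s|)|\big)\le C(1+|\beta_\Gamma(s)|).\qedhere
\]
\end{proof}

\begin{remark}[Perturbed data]
By Theorem \ref{thm:cd}, data depending on $K$ add their distance from the limiting data to the error, as long as the corresponding fluxes stay bounded in $L^2(\Sigma)$. For affine $h$ this proviso is unnecessary, because $L=0$. So the exponent $\min(\frac12,\theta_1,\dots,\theta_4)$ in \cite[Theorem 3.7]{CFL} improves to $\min(1,\theta_1,\dots,\theta_4)$ for the errors in $\mathbb X_\Omega$ and $\mathbb X_\Gamma$.
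\end{remark}

\begin{remark}[Rougher data]
Suppose that $\beta$ has polynomial growth. Then \eqref{e1} and Sobolev's inequality already bound $\gamma_K(h(\phi))$ and $\beta^\circ(h(\phi))$ in $L^\infty(0,T;L^2(\Gamma))$. These bounds replace the third estimate, the use of (A8) in \eqref{L2b}, and the use of (A9) in \eqref{point}. Strong well-posedness and the linear rate then hold also for unbounded $\phi_0$ and for $q=2$.
\end{remark}

\section{Counterexamples}\label{sec:sharp}

This section proves Theorem \ref{thm:sharp}. The first two parts use a stationary profile. Let $e=\max I$ with $\hat\beta(e)<\infty$. On a short interval $[0,d_1]$ solve
\[
U'=-(1+2\hat\beta(U))^{1/2},\qquad U(0)=e .
\]
Then $U\in W^{2,1}(0,d_1)$ and $U''=\beta^\circ(U)$ a.e. Taking $\rho\le d_1$, set
\begin{equation}\label{profile}
u_0:=U(\rho),\qquad\lambda_0:=(1+2\hat\beta(e))^{1/2},\qquad f:=-\Delta u_0+\beta^\circ(u_0)+\pi(u_0).
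\end{equation}
The force $f$ is bounded, since $|\nabla\rho|=1$ near $\Gamma$. The function $u_0$ satisfies \eqref{weak} with flux $\lambda_0$ for all bounded $\zeta\in H^1(\Omega)$. By convexity, and by truncating $v$, it also satisfies \eqref{VI}.

\subsection{Necessity of (A6)}

Suppose that (A6) fails. By symmetry we may assume that $e=\max I$, that $\hat\beta(e)<\infty$, and that $h(s^*)>e$ for some $s^*\in D(\beta_\Gamma)$. Since admissible data exist, there is $s_0\in D(\beta_\Gamma)$ with $h(s_0)\le e$. We may assume $s_0<s^*$. Let $s_1$ be the last point of $[s_0,s^*]$ with $h(s_1)=e$, and fix $A>\beta_\Gamma^\circ(s^*)$. Take $u_0$ and $f$ from \eqref{profile}, and
\[
\phi_0:=s_1,\qquad f_\Gamma:=A+\pi_\Gamma(s_1)+h'(s_1)\lambda_0 .
\]
These data are admissible. The stationary quadruple $(u_0,s_1,\lambda_0,A)$ meets every requirement for a weak solution of the limit problem, except that $A\notin\beta_\Gamma(s_1)$.

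Suppose that a weak solution $(u,\phi,\lambda,\xi_\Gamma)$ exists. Then $h(\phi)=u|_\Sigma\le e$, so $\phi$ omits the interval $(s_1,s^*)$. Since $\phi\in H^1(\Sigma)$ and $\phi(0)=s_1$, it follows that $\phi\le s_1$. Thus $\xi_\Gamma\le\beta_\Gamma^\circ(s^*)<A$ and
\[
(\xi_\Gamma-A)(\phi-s_1)\ge0 .
\]
This inequality is all that Section \ref{sec:cd} requires of the surface graph. We conclude that $(u,\phi)=(u_0,s_1)$. Then \eqref{weak} gives $\lambda=\lambda_0$, and \eqref{surf} gives $\xi_\Gamma=A$, a contradiction.

\subsection{Slow convergence}

Let $h(s)=s$, $\pi=\pi_\Gamma=0$ and $\beta(r)=(1-r)^{-\sigma}-1$ for $r<1$. Let $\hat\beta_\Gamma$ be the indicator function of $[-1,1]$. Use \eqref{profile} with $e=1$, and set $\phi_0=1$, $f_\Gamma=\lambda_0$. Then (A1)--(A6) hold, and the weak solution of the limit problem is $(u_0,1,\lambda_0,0)$.

We first note that $\hat u\le0$. Indeed, $\hat u^+$ vanishes on $\Sigma$, because $u_K\le1$. Take $v=\min\{u_K,u_0\}$ and $v=\max\{u_K,u_0\}$ in the inequalities \eqref{VI} for $u_K$ and $u_0$, respectively. Adding them gives $\frac d{dt}\norm{\hat u^+}_\Omega^2\le0$.

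On $\Sigma$ we have $\hat u=\phi_K-1-K\lambda_K\le-K\lambda_K$. Hence in $S\times(0,T)$,
\[
\hat u\le-K\lambda_0+K|\lambda_K-\lambda_0|+\big|\hat u-\hat u|_\Gamma\big| .
\]
By \eqref{layer} and Theorem \ref{thm:rate}(i), the last two terms have $L^2$ norm $o(K^{3/2})$ on this set. So $\hat u\le-K\lambda_0/2$ outside a subset of measure $o(K)$. As $1-u_0\le CK$ in $S$, we have $\beta(u_0)-\beta(u_K)\ge cK^{-\sigma}$ outside that subset. On the subset this difference is still nonnegative.

Take $0\le\chi\in C_c^\infty(0,1)$ with $\chi\not\equiv0$, and test the difference of the equations \eqref{weak} with $\zeta=\chi(d/K)\chi(t/T)$. For small $K$ we obtain
\[
cK^{1-\sigma}\le\int_Q\big(\beta(u_0)-\beta(u_K)\big)\zeta=\int_Q\big(\nabla\hat u\cdot\nabla\zeta-\hat u\,\pd_t\zeta\big)\le CK^{-1/2}\EE(K).
\]
This is the assertion of Theorem \ref{thm:sharp}(ii).

\subsection{A degenerate relation}

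Let $T=1$, $\pi=\pi_\Gamma=0$ and $\beta(r)=\frac29((1-r)^{-2}-1)$ for $r<1$. Let $\beta_\Gamma$ be logarithmic. Let $h(s)=1-(1-s)^2$ on $[-1,1]$, extended affinely as a $C^1$ function. Then $h(D(\beta_\Gamma))\subset D(\beta)$, but (A5) fails at $e=1$. Consider
\[
u=1-\big(\rho+(1-t)^3\big)^{2/3},\qquad\phi=t .
\]
On $\Sigma$ we have
\[
u=h(\phi),\qquad\pdnu u=\frac2{3(1-t)},\qquad h'(\phi)\pdnu u=\frac43 .
\]
This pair solves the limit problem with $f_\Gamma=\frac73+\beta_\Gamma(t)$ and with a force $f$ satisfying $|f|\le C\rho^{-1/3}$. The data are therefore admissible, and the pair is a strong solution on $(0,T')$ for every $T'<1$.

By Theorem \ref{thm:cd}, a variational solution on $(0,1)$ would have the same $u$ and $\phi$. Then \eqref{surf} forces $\lambda=\frac2{3(1-t)}$, which is not integrable on $\Sigma$. So no variational solution exists, and Theorem \ref{thm:sharp} is proved.

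\end{document}
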